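\documentclass[a4paper,11pt]{article}

\usepackage{fullpage}
\usepackage{times}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\credit}{\mathrm{credit}}

\title{{\bf Improved approximations for asymmetric matrix partition}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In the asymmetric matrix partition problem, we are given a non-negative matrix and a probability distribution over its columns. Each row is to be divided into bundles, within which its entries are averaged, so that the expected maximum of a column becomes as large as possible. For binary matrices, Abed, Caragiannis, and Voudouris obtained approximation ratios of $9/10$ under the uniform distribution and $1-1/e$ under arbitrary distributions. We raise these ratios to $60/61-\epsilon\approx 0.9836$ and $(55+\sqrt{17})/64-\epsilon\approx 0.9238$, respectively. The first algorithm is a non-oblivious local search. The second rounds a configuration linear program, against which we show that no ratio above $14/15\approx 0.9333$ is possible. We also obtain a ratio of $1-1/e-\epsilon$ for all non-negative matrices and all distributions, where the previous guarantee was inverse logarithmic.
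\end{abstract}

\section{Introduction}\label{sec:intro}

An instance of the {\em asymmetric matrix partition problem} of Alon et al.~\cite{AFGT13} is a non-negative $n\times m$ matrix $A$ together with a probability $p_j$ for each column $j$. A solution is a {\em partition scheme} $B=(B_1,\dots,B_n)$, in which $B_i$ divides the columns into {\em bundles} for row $i$. If $b$ is the bundle of $B_i$ that contains $j$, the {\em smooth value} of entry $(i,j)$ is
\[
A^B_{ij}=\frac{\sum_{\ell\in b}p_\ell A_{i\ell}}{\sum_{\ell\in b}p_\ell}.
\]
We seek a scheme that maximizes the {\em partition value} $\sum_j p_j\max_i A^B_{ij}$, and we write $\OPT$ for the maximum. An instance is {\em binary} if $A\in\{0,1\}^{n\times m}$ and {\em uniform} if all $p_j$ are equal.

The problem models a take-it-or-leave-it sale. Rows are buyers, and columns are the possible identities of an item that only the seller observes. Each buyer learns which of her own bundles contains the item, and the seller collects the highest resulting expected valuation. Related questions on bundling and signaling in auctions are studied in \cite{EFGPT12,GNS07,MS12}.

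Alon et al.~\cite{AFGT13} showed APX-hardness already for uniform binary instances. For binary matrices they achieved ratios of $0.563$ (uniform) and $1/13$ (non-uniform), and for general matrices $1/2$ (uniform) and $\Omega(1/\log m)$ (non-uniform). Abed, Caragiannis, and Voudouris~\cite{ACV18} improved both binary bounds. They proved that a greedy algorithm has ratio exactly $9/10$ on uniform instances. They also cast the non-uniform case as submodular welfare maximization, so that Vondr\'ak's algorithm~\cite{V08} gives $1-1/e$. We know of no later improvement. With demand queries, submodular welfare can be approximated slightly better than $1-1/e$~\cite{FV10}, and Wu and Liu~\cite{WL26} recently reached $0.64443$. In the present problem, exact demand queries are NP-hard~\cite{ACV18}.

We prove the following guarantees for every fixed $\epsilon>0$.
\begin{center}
\begin{tabular}{|l|c|l|}
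\hline
Instances & Previous ratio & This paper\\
\hline
binary, uniform & $9/10$ \cite{ACV18} & $60/61-\epsilon$ \ (Theorem~\ref{thm:uniform})\\
binary, any distribution & $1-1/e$ \cite{ACV18} & $(55+\sqrt{17})/64-\epsilon$ \ (Theorem~\ref{thm:non-uniform})\\
non-negative, any distribution & $\Omega(1/\log m)$ \cite{AFGT13} & $1-1/e-\epsilon$ \ (Theorem~\ref{thm:general})\\
\hline
\end{tabular}
\end{center}
In particular, $9/10$ can be beaten without assuming uniformity. The first algorithm is deterministic. The other two are randomized, and their guarantees hold in expectation. All run in polynomial time, with an exponent that depends on $\epsilon$.

For uniform instances we use local search guided by a modified objective, in the non-oblivious style of Khanna et al.~\cite{KMSV98}. As in the analysis of set packing by Hurkens and Schrijver~\cite{HS89}, we compare a local optimum to a global one through exchanges of bounded size. For non-uniform instances we start from the welfare formulation of \cite{ACV18} and from independent rounding of the configuration LP~\cite{DS06,F09}. The new ingredient is that a row which loses the competition for a column can still use its entry in that column, by bundling it with columns that nobody asked for. For general matrices, we show that a constant number of bundles per row is nearly optimal, which makes the configuration LP tractable.

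We do not determine the best ratio achievable in polynomial time in any of the three cases. APX-hardness keeps it below $1$, and Theorem~\ref{thm:gap} shows that our second ratio is within $0.01$ of the best that can be proved against the configuration LP.

Section~\ref{sec:prelim} fixes notation. Sections~\ref{sec:uniform} and~\ref{sec:non-uniform} treat uniform and non-uniform binary instances, and Section~\ref{sec:general} treats general matrices.

\section{Preliminaries}\label{sec:prelim}

We discard columns of probability zero and regard the $p_j$ as weights, which may be rescaled. We write $p(S)=\sum_{j\in S}p_j$. Throughout, $1/\epsilon$ is a large integer and $O(\cdot)$ hides absolute constants only, so it suffices to prove each ratio up to $O(\epsilon)$.

Until Section~\ref{sec:general}, the matrix is binary and non-zero. Let $A_i^+=\{j:A_{ij}=1\}$ and $W_i=p(A_i^+)$. A column is a {\em one-column} if it lies in some $A_i^+$ and a {\em zero-column} otherwise. Let $r$ be the total weight of the one-columns. Singleton bundles show that $\OPT\geq r$. Define
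\[
h(z,y)=\frac{zy}{z+y},\qquad h(0,0)=0 .
\]
This function is non-decreasing and $1$-Lipschitz in each argument. It is also jointly concave and homogeneous, and therefore superadditive: $h(z+z',y+y')\geq h(z,y)+h(z',y')$.

An {\em allocation} consists of pairwise disjoint sets of columns $C_1,D_1,\dots,C_n,D_n$ with $C_i\subseteq A_i^+$. We say that row $i$ {\em covers} $C_i$, {\em keeps} $A_i^+\setminus C_i$, and has the columns of $D_i$ as {\em fillers}. The value of the allocation is
\[
\sum_i \Big(p(C_i)+h\big(p(D_i),\,W_i-p(C_i)\big)\Big).
\]
This is the welfare formulation of \cite{ACV18}, relaxed so that any column may be a filler in any row.

\begin{lemma}\label{lem:allocation}
The maximum value of an allocation is $\OPT$. Any allocation can be turned in polynomial time into a partition scheme of at least the same value.
\end{lemma}

\begin{proof}
For $c,y,z\geq0$, not all zero,
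\begin{equation}\label{eq:basic}
h(c+z,c+y)\leq\frac{(c+z)(c+y)}{c+y+z}=c+\frac{zy}{c+y+z}\leq c+h(z,y).
\end{equation}
Given a scheme, assign each column $j$ to a row $i$ that attains its maximum. Put it in $C_i$ if $A_{ij}=1$ and in $D_i$ otherwise. Suppose that a bundle of row $i$ meets $C_i$, $D_i$, and $A_i^+\setminus C_i$ in weights $c$, $z$, and $y$. Its columns assigned to $i$ contribute at most $(c+z)(c+y)/(c+y+z)$. By (\ref{eq:basic}) and superadditivity, the allocation is worth at least the partition value.

Conversely, given an allocation, move $D_i\cap A_i^+$ into $C_i$. By (\ref{eq:basic}), this loses nothing. Then let $B_i$ consist of the singletons of $C_i$, the bundle $D_i\cup(A_i^+\setminus C_i)$, and one bundle with the remaining columns.
\end{proof}

A {\em full cover} assigns each one-column to one row that covers it.

\begin{lemma}[Alon et al.~\cite{AFGT13}]\label{lem:cover}
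A uniform binary instance has an optimal solution that contains a full cover. For a given full cover, the best placement of the zero-columns is found by {\em greedy completion}, which adds them one at a time where the value increases most.
\end{lemma}

\section{The uniform case}\label{sec:uniform}

Give each column weight $1$. Let $Z$ be the number of zero-columns and $d_i=|A_i^+|$. We describe a full cover by the vector $\mathbf y$ in which $y_i$ is the number of columns kept by row $i$. The sum $Y=\sum_iy_i=\sum_id_i-r$ is the same for all full covers. Let $\hat h(\cdot,y)$ be the linear interpolation of $h(\cdot,y)$ between consecutive integers. It is concave with integer breakpoints, so greedy completion of $\mathbf y$ has value at least
\begin{equation}\label{eq:completion}
\sum_i\big(d_i-y_i+\hat h(z_i,y_i)\big)\qquad\text{for all real $z_i\geq0$ with $\textstyle\sum_iz_i\leq Z$}.
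\end{equation}

Set $k=5/\epsilon$ and $N=\epsilon r$. Two cases are easy. If $Z\geq60Y$, any full cover with $z_i=60y_i$ is worth $r+\frac{60}{61}Y$, while $\OPT\leq r+Y$. If $N<(130k)^2/\epsilon$, then $r$ is bounded by a constant and we try all full covers. We assume from now on that neither case occurs.

To define the objective of the local search, put a price $\lambda>0$ on zero-columns and let
\[
g(\lambda,y)=\max_{z\in\mathbb Z_{\geq0}}\big(h(z,y)-\lambda z\big).
\]
Call row $i$ {\em long} if $d_i\geq6$ and {\em short} otherwise. For a long row, let $f_i(\lambda,\cdot)$ be the least concave majorant of $g(\lambda,\cdot)$ on $\{0,\dots,d_i\}$. That is,
\[
f_i(\lambda,y)=\max\ \E[h(U,V)-\lambda U],
\]
where $(U,V)$ ranges over random pairs of integers with $U\geq0$, $0\leq V\leq d_i$, and $\E V=y$. For a short row, let
\[
f_i(\lambda,y)=g(\lambda,y)+\tfrac1{60}\psi_{d_i}(y),\qquad\text{where $\psi_d(y)=\min\{2,d-y\}$, except that $\psi_3(0)=1$}.
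\]
Note that $\psi_d$ is concave and $0\leq\psi_d(y)\leq d-y$. With $\lambda_0=64^{-2}$, define
\[
F_{\mathbf y}(\lambda)=\sum_if_i(\lambda,y_i)+\lambda Z+\frac N2(1-\lambda)^2,\qquad \Phi(\mathbf y)=\min_{\lambda\geq\lambda_0}F_{\mathbf y}(\lambda).
\]
The quadratic term keeps the minimizing price stable under small changes of the cover.

The algorithm starts from any full cover $\mathbf y$. While there is a full cover $\mathbf y'$ with $\|\mathbf y'-\mathbf y\|_1\leq2k$ and $\Phi(\mathbf y')>\Phi(\mathbf y)+\epsilon$, it moves to $\mathbf y'$. It then applies greedy completion. Each step examines $n^{O(k)}$ vectors, and a bipartite flow computation decides whether a vector comes from a full cover. The functions $f_i(\cdot,y)$ are convex with polynomially many linear pieces on $[\lambda_0,\infty)$, so $\Phi$ can be evaluated efficiently. Since $0\leq\Phi\leq Z+n$, the running time is polynomial.

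Call $z$ a {\em demand} of row $i$ at $(\lambda,y)$ if $-z$ is a subgradient of $f_i(\cdot,y)$ at $\lambda$. For a long row, this means that $z=\E U$ for an optimal pair $(U,V)$. For a short row, it means that $g(\lambda,y)=\hat h(z,y)-\lambda z$.

\begin{lemma}\label{lem:price}
Let $\mathbf y$ be the final cover. There are a price $\lambda\in(\lambda_0,1]$ and demands $z_i$ at $(\lambda,y_i)$ such that $Z-N\leq\sum_iz_i\leq Z$ and
\[
\sum_i\big(f_i(\lambda,y_i')-f_i(\lambda,y_i)\big)\leq2\epsilon\qquad\text{for each full cover $\mathbf y'$ with $\|\mathbf y'-\mathbf y\|_1\leq 2k$.}
\]
\end{lemma}

\begin{proof}
For $\lambda\leq1$, the real maximizer of $h(z,y)-\lambda z$ is $y(\lambda^{-1/2}-1)$. Every integer maximizer is within $1$ of it. As this expression is linear in $y$, every demand is within $1$ of it too.

The subgradients of $F_{\mathbf y}$ are the numbers $Z-\sum_iz_i-N(1-\lambda)$, where the $z_i$ are demands. They are negative at $\lambda_0$, where $\sum_iz_i\geq62Y>Z$. They are non-negative at $1$, where all demands vanish. Hence, for any full cover, the minimizer lies in $(\lambda_0,1]$. Let $\lambda$ be the minimizer for $\mathbf y$, and choose demands that give the subgradient $0$.

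The difference $J=F_{\mathbf y'}-F_{\mathbf y}$ is $130k$-Lipschitz on $[\lambda_0,1]$, because a row with $y_i'\neq y_i$ contributes at most $63|y_i'-y_i|+2$ to its slope. By strong convexity, for every $\mu$ in this interval,
\[
F_{\mathbf y'}(\mu)\geq\Phi(\mathbf y)+\frac N2(\mu-\lambda)^2+J(\lambda)-130k|\mu-\lambda|\geq\Phi(\mathbf y)+J(\lambda)-\epsilon .
\]
Since $\Phi(\mathbf y')\leq\Phi(\mathbf y)+\epsilon$, we get $J(\lambda)\leq2\epsilon$.
\end{proof}

Fix this price and these demands, and drop $\lambda$ from the notation. Let $\mathbf y^*$ be an optimal full cover, and put
\[
a_i=d_i-y_i+\hat h(z_i,y_i),\qquad T_i=g(y_i^*)-\hat h(z_i,y_i)+\lambda z_i-\frac{a_i}{60}.
\]
By (\ref{eq:completion}), the algorithm obtains $\ALG\geq\sum_ia_i$. Therefore
\begin{equation}\label{eq:target}
\OPT\leq r+\lambda Z+\sum_ig(y_i^*)\leq\frac{61}{60}\ALG+N+\sum_iT_i .
\end{equation}
We will bound $\sum_iT_i$ by breaking the passage from $\mathbf y$ to $\mathbf y^*$ into small moves. Write $y_i^*-y_i=s_i\Delta_i$ with $s_i=\pm1$ and $\Delta_i\geq0$. For a partition $\pi$ of the integer $\Delta_i$, let
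\[
G_i(\pi)=\sum_{t\in\pi}\big(f_i(y_i+s_it)-f_i(y_i)\big).
\]
This is the total gain of row $i$ when its change is shared among moves according to $\pi$. We omit the index $i$ in the next two proofs.

\begin{lemma}\label{lem:long}
If row $i$ is long, then $G_i(\pi)\geq T_i$ for every partition $\pi$ of $\Delta_i$.
\end{lemma}

\begin{proof}
By concavity, $G(\pi)\geq f(y^*)-f(y)\geq g(y^*)-H+\lambda z$, where $H=\E h(U,V)$ for a pair with $\E U=z$ and $\E V=y$. Writing $\hat h=\hat h(z,y)$, it remains to prove that
\begin{equation}\label{eq:long}
60(H-\hat h)\leq d-y+\hat h .
\end{equation}
If $y\in\{0,d\}$, then $V$ is constant and $H\leq\hat h$. So let $1\leq y\leq d-1$. We have $H\leq h(z,y)$ by concavity, and $H\leq zd/(d+1)$ because $U$ is an integer.

\paragraph{Case I:} $z\geq1$. With $\theta=z-\lfloor z\rfloor$,
\[
h(z,y)-\hat h=\frac{y^2\theta(1-\theta)}{(y+\lfloor z\rfloor)(y+\lfloor z\rfloor+1)(y+z)}\leq\frac{y^2}{4(y+1)^2(y+2)}\leq\frac1{4(y+4)} .
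\]
For $y\leq4$ we have $15/(y+4)\leq6-y\leq d-y$. For $y\geq5$ we have $15/(y+4)\leq1+\frac56\leq d-y+\hat h$. Both give (\ref{eq:long}).

\paragraph{Case II:} $z<1$. Now $\hat h=zy/(y+1)$, and the two bounds on $H$ coincide at $z=y/d$. On $[0,y/d]$ we use the linear bound. The resulting inequality is linear in $z$ and holds at $0$. It thus suffices to prove (\ref{eq:long}) for $z\geq y/d$ with $h(z,y)$ in place of $H$. This rearranges to
\[
61z(1-z)\leq(y+1)(d-y)+d\Big(1+\frac1y\Big)z .
\]
The right-hand side is at least $10+12z$ if $y=1$, and at least $12+8z$ if $2\leq y\leq d/2$. These cases follow because $61z^2-49z+10$ and $61z^2-53z+12$ have negative discriminants. If $y>d/2$, the left-hand side decreases on $[y/d,1]$, so we need only check $z=y/d$. With $P=y(d-y)\leq d^2/4$, the inequality then reads $61P/d^2\leq P+d+1$. It holds since $P+d+1\geq P(d+2)^2/d^2\geq64P/d^2$.
\end{proof}

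For short rows we must choose the partitions. Let $G_i^-(\pi)$ be the minimum of $G_i$ over $\pi$ and all partitions obtained from $\pi$ by merging parts.

\begin{lemma}\label{lem:short}
Let row $i$ be short. Then $G_i(\pi)\geq T_i$ if $\pi$ has at most one part. If $\Delta_i\geq2$, there are partitions $\pi_i$ and $\pi_i'$ of $\Delta_i$, with $\lfloor\Delta_i/2\rfloor$ and $\lceil\Delta_i/2\rceil$ parts and equal when $\Delta_i$ is even, such that $G_i^-(\pi_i)+G_i^-(\pi_i')\geq2T_i$.
\end{lemma}

\begin{proof}
We have $60(G(\pi)-T)=\credit(\pi)-\cost(\pi)$, where
\begin{align*}
\credit(\pi)&=a+\sum_{t\in\pi}\big(\psi_d(y+st)-\psi_d(y)\big),\\
\cost(\pi)&=60\Big(g(y^*)-g(y)-\sum_{t\in\pi}\big(g(y+st)-g(y)\big)\Big).
\end{align*}
By concavity of $\psi_d$, every credit is at least $d-y+\psi_d(y^*)-\psi_d(y)\geq0$. A partition with at most one part has cost $0$. This proves the first claim and the case $\Delta=2$.

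If $s=-1$ and $\lambda\geq y/(y+1)$, then $g$ vanishes on $\{0,\dots,y\}$, all costs are $0$, and we are done. If $\lambda<y/(y+1)$, then $z\geq1$. We may therefore assume that
\begin{equation}\label{eq:a}
a\geq d-y\quad\text{if $s=1$},\qquad a\geq d-y+\frac y{y+1}\quad\text{if $s=-1$}.
\end{equation}

Let $u_t=60(g(t)-g(t-1))$ and $x=\min\{y,y^*\}$. The next table gives upper bounds on the costs in three ranges of $\lambda$. Entries that we do not need are left out. Where two formulas appear, they are for $s=1$ and $s=-1$.
\begin{center}\small
\begin{tabular}{|l|l|c|c|c|}
\hline
$\pi$ & $\cost(\pi)$ & $\lambda\geq\frac{25}{42}$ & $\frac13\leq\lambda\leq\frac{25}{42}$ & $\lambda\leq\frac13$\\[2pt]
\hline
$(2,1)$, $x=0$ & $u_3-u_1$ & 5 & 5 & 2.9\\
$(2,1)$, $x=1$ & $u_4-u_2$ & 3 & 0.9 & 2.7\\
$(2,1)$, $x=2$ & $u_5-u_3$ & 2 & 0.8 & 1.8\\
$(3,1)$ & $u_{x+4}-u_{x+1}$ & 3 & & \\
$(2,2)$ & $u_{x+4}+u_{x+3}-u_{x+2}-u_{x+1}$ & & 3.8 & 3.4\\
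$(4,1)$ & $u_5-u_1$ & 2 & 5.8 & 2\\
$(3,2)$ & $u_5+u_4-u_2-u_1$ & 5 & 1.4 & 2.7\\
$(3,1,1)$ & $u_5+u_4-2u_1$; \ $2u_5-u_2-u_1$ & 5 & & \\
$(2,2,1)$ & $u_5+u_4+u_3-u_2-2u_1$; & & 5.8 & 4.6\\
 & $2u_5+u_4-u_3-u_2-u_1$ & & & \\
\hline
\end{tabular}
\end{center}

In the first range, $g(t)=\max\{0,\frac t{t+1}-\lambda\}$ for $t\leq5$. So $0\leq u_t\leq\frac{60}{t(t+1)}$, and the bounds follow by dropping negative terms.

In the second range, we use $g(t)=\sum_{q\geq t}\max\{0,\frac{t^2}{q(q+1)}-\lambda\}$ for $t\geq1$. The $u_t$ are linear between the following prices, so the bounds need only be read off at these points (decimals are rounded).
\begin{center}\small
\begin{tabular}{|c|cccccccc|}
\hline
$60\lambda$ & $250/7$ & $32$ & $30$ & $27$ & $375/14$ & $160/7$ & $125/6$ & $20$\\
\hline
$u_1$ & 0 & 0 & 0 & 3 & 3.21 & 7.14 & 9.17 & 10\\
$u_2$ & 4.29 & 8 & 10 & 10 & 10 & 10 & 10 & 10\\
$u_3$ & 5 & 5 & 5 & 5 & 5.21 & 9.14 & 11.17 & 12\\
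$u_4$ & 3 & 3 & 5 & 8 & 8 & 8 & 10.02 & 10.86\\
$u_5$ & 2 & 5.71 & 5.71 & 5.71 & 5.71 & 9.64 & 9.64 & 10.48\\
\hline
\end{tabular}
\end{center}

In the third range, let $\alpha=\sqrt\lambda$ and $\delta_t=60((1-\alpha)^2t-g(t))$. Then $\delta_0=0$, and the identity
\begin{equation}\label{eq:tangent}
h(z,t)=\alpha^2z+(1-\alpha)^2t-\frac{(\alpha(z+t)-t)^2}{z+t}
\end{equation}
shows that, for $t\geq1$, $\delta_t$ is the minimum of $60(\alpha q-t)^2/q$ over integers $q\geq t$. Hence $\delta_t\geq0$ and $\cost(\pi)\leq\sum_{t\in\pi}\delta_{y+st}$. Taking $q$ nearest to $t/\alpha\geq\sqrt3\,t$ gives $\delta_t\leq15\alpha^2/q\leq5/q$, so $\delta_2\leq1.7$, $\delta_3\leq1$, and $\delta_4\leq0.8$. Also $\delta_1\leq1.2$: take $q=2$ if $\alpha\geq2/5$, and use $15\alpha^2/q$ with $q\geq3$ otherwise. This gives the last column.

We now compare the costs with the credits, using (\ref{eq:a}).

For $\Delta=3$, take $(3)$ and $(2,1)$. By the first claim, it suffices that their two credits add up to at least $\cost(2,1)$, which is at most $5$, $3$, and $2$ for $x=0,1,2$. The sum of the credits is at least the following.
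\begin{center}\small
\begin{tabular}{|c|cccccc|}
\hline
$(d,x)$ & $(3,0)$ & $(4,0)$ & $(5,0)$ & $(4,1)$ & $(5,1)$ & $(5,2)$\\
\hline
$s=1$ & 6 & 7 & 10 & 3 & 7 & 3\\
$s=-1$ & 5.5 & 6.5 & 5.5 & 6.6 & 6.6 & 6.6\\
\hline
\end{tabular}
\end{center}

For $\Delta=4$, take $(3,1)$ if $\lambda\geq25/42$ and $(2,2)$ otherwise. Their credits are at least $3$ and $4$ when $s=1$, and both are at least $3.8$ when $s=-1$. These cover the costs.

For $\Delta=5$, every partition with two or three parts has credit at least $23/6$. The partition $(5)$ has credit at least $17/6$ and cost $0$, so we may count it as having credit $23/6$ and cost $1$. Take $(4,1)$ and $(3,1,1)$ if $\lambda\geq25/42$, and $(3,2)$ and $(2,2,1)$ otherwise. Allowing for all merges, the two costs add up to at most $2+5$, $1.4+5.8$, and $2.7+4.6$ in the three ranges. Each sum is less than $23/3$.
\end{proof}

It remains to find small moves that induce these partitions.

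\begin{theorem}\label{thm:uniform}
For every $\epsilon>0$, uniform binary instances admit a deterministic polynomial-time $(60/61-\epsilon)$-approximation algorithm.
\end{theorem}

\begin{proof}
For each one-column, draw an arc from the row that covers it in the final cover to the row that covers it in the optimal one. Decompose the arcs into cycles and paths, so that row $i$ is an end of exactly $\Delta_i$ paths. Reassigning the columns on a path moves $\mathbf y$ one step toward $\mathbf y^*$ at both ends and changes no other coordinate. Let $\Gamma$ be the multigraph on the rows with one edge per path. It has at most $r$ edges. Any set of at most $k$ edges yields a full cover to which Lemma~\ref{lem:price} applies.

Using Euler tours, orient $\Gamma$ so that in-degree and out-degree differ by at most one at each vertex. With probability $1/2$, reverse all edges. The out-degree of row $i$ is then equally likely to be $\lfloor\Delta_i/2\rfloor$ or $\lceil\Delta_i/2\rceil$. Split each short row with $\Delta_i\geq2$ into vertices whose degrees are the parts of $\pi_i$ or $\pi_i'$, respectively, giving one outgoing edge to each. Split each long row into vertices of degree one. All degrees are now at most $5$ and all out-degrees at most $1$, so each component has at most one cycle.

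In each component with more than $k$ edges, delete an edge of the cycle, if there is one, and root the tree. Repeatedly cut off a minimal rooted subtree with at least $1/\epsilon$ vertices. In total this deletes $O(\epsilon r)$ edges and leaves components with at most $k$ edges. Let each non-trivial component, and each deleted edge, be one move. These at most $r$ moves induce a partition $\rho_i$ of each $\Delta_i$. Summing Lemma~\ref{lem:price} over them gives $\sum_iG_i(\rho_i)\leq2\epsilon r$.

Lemma~\ref{lem:long} applies to every long row. If a short row meets no deleted edge, then $\rho_i$ arises from its chosen partition by merging parts, so Lemma~\ref{lem:short} applies. Only $O(\epsilon r)$ short rows meet a deleted edge, and each causes an error of $O(1)$. Taking expectations, $\sum_iT_i\leq O(\epsilon r)$. The theorem follows from (\ref{eq:target}) and $r\leq\OPT$.
\end{proof}

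\section{The non-uniform case}\label{sec:non-uniform}

Full covers need not be optimal for arbitrary weights~\cite{ACV18}, and we turn to linear programming. First round all weights down to multiples of $\epsilon r/(m(n+1))$. This lowers the value of any allocation by at most $\epsilon r$, and it raises none. After rescaling, the weights are integers and $r$ is polynomially bounded.

A {\em configuration} of row $i$ is a pair $K=(C,w)$. Here $C\subseteq A_i^+$, and $w$ is an integer vector that vanishes on $C$ and has $0\leq w_j\leq p_j$. With $z=\sum_jw_j$ and $y=W_i-p(C)$, we require $z\leq y/\epsilon$ and set $\val(K)=p(C)+h(z,y)$. The configuration {\em uses} column $j$ either by covering it, with {\em load} $p_j$, or as a filler, with load $w_j>0$. Thus a filler may be counted at less than its weight. The total load of $K$ is at most $2\val(K)/\epsilon$. Since $h(y/\epsilon,y)=y/(1+\epsilon)$, an optimal allocation yields configurations that use disjoint sets of columns and have total value $L^*\geq\OPT/(1+\epsilon)$.

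Let $v_1\geq v_2\geq\cdots$ be their values, padded with zeros. As the harmonic series diverges, $kv_k\leq\epsilon^{12}L^*$ for some $k$ bounded in terms of $\epsilon$. Let $\tau$ be a power of two with $\epsilon^{12}L^*\leq k\tau<2\epsilon^{12}L^*$. Call the first $k-1$ rows {\em heavy} and the others {\em light}. We guess $\tau$, the heavy rows, their covered weights $c_i$ and filler loads $z_i$, and all their uses of load greater than $\tau$. The number of such uses is bounded by a constant, so there are polynomially many guesses. The algorithm tries them all and returns the best outcome. We analyze the correct guess.

The linear program chooses, for each light row, a distribution over its configurations of value at most $\tau$. It also has a variable $\xi_o\geq0$ for each possible use $o$ of a column by a heavy row. For loads greater than $\tau$, this variable is $1$ if the use was guessed and $0$ otherwise. The constraints say that each column is used at most once in expectation, and that each heavy row has expected covered weight $c_i$ and expected filler load $z_i$. We maximize
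\[
L=\sum_{i\text{ heavy}}\big(c_i+h(z_i,W_i-c_i)\big)+\sum_{i\text{ light}}\E\,\val(K_i).
\]
Dual separation asks for a configuration that maximizes its value minus the prices of the columns it uses. Dynamic programming over the pairs $(p(C),z)$ finds one. So the ellipsoid method~\cite{GLS88} gives an optimal solution of polynomial support. It has $L\geq L^*$, and its expected total load is at most $2L/\epsilon$.

We now prepare the rounding. Let $x_{ij}$ be the probability that the configuration of light row $i$ covers $j$, and put
\[
s_j=\sum_ix_{ij},\qquad e_j=s_j-1+\prod_i(1-x_{ij}).
\]
When the light rows draw independently, $e_j$ is the expected number of requests to cover $j$ beyond the first. For a configuration, let $\beta=z/(z+y)$, with $\beta=0$ if $y=0$. Then $h(z,y)=\beta y$. If $e_j>0$, at least two light rows have $x_{ij}>0$, so every $x_{ij}<1$. In this case, the {\em guardian} of $j$ is a light row $i$ with $j\in A_i^+$ that minimizes $\E[\beta_i\mid j\notin C_i]$. We denote the minimum by $\bar\beta_j$. Define
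\[
\sigma(\beta)=\frac{2\beta^2}{1+\beta},\qquad\beta^*=\frac{1+\sqrt{17}}8,\qquad\eta=\frac1{9+\sqrt{17}},
\]
so that $\sigma(\beta^*)=4\eta(1+\beta^*)=1/2$. The columns kept by a configuration receive {\em marks} as follows.
\begin{enumerate}
\item[M1.] If $\beta\leq3/7$, all are marked {\em absorb}.
\item[M2.] If $\beta\geq\beta^*$, all are marked {\em release}.
\item[M3.] If $3/7<\beta<\beta^*$ and a kept column has weight greater than $y/2$, it is marked {\em move}. The others are marked {\em absorb}.
\item[M4.] Otherwise, divide the kept columns into three sets of weight at most $y/2$: a maximal prefix of such weight, the next column, and the rest. One set, chosen uniformly at random, is marked {\em absorb}. The other two are marked {\em release}.
\end{enumerate}

In the rounding, light rows do not ask for particular fillers. They open {\em slots} of given sizes, which are later filled from a common {\em pool}.
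\begin{enumerate}
\item Each light row independently draws a configuration $(C,w)$ and its marks. It requests the columns of $C$ and opens a slot of size $w_j$ for each $w_j>0$.
\item A requested column is covered by the first row that requests it. Every other requesting row holds a {\em spare copy} of it. An unrequested column $j$ independently draws one of the following fates, or stays unused:
\begin{itemize}
\item it takes its use $o$ in a heavy row, with probability $\xi_o$;
\item it joins the pool with size $t\geq1$, with probability $\sum_{i\text{ light}}\Pr[w_{ij}=t]$;
\item it is {\em stranded}, with probability $e_j$.
\end{itemize}
These probabilities are unconditional. They are feasible because their sum is at most $1-s_j+e_j$, the probability that $j$ is unrequested.
\item A stranded column $j$ is handled according to its mark in its guardian's configuration. If the mark is {\em release}, it joins the pool with size $p_j$. Otherwise the guardian covers it. If the mark is {\em move}, the guardian also closes the slots it opened in Step 1.
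\item For each spare copy of $j$, draw a fresh marked configuration of the guardian of $j$, conditioned on keeping $j$. If $j$ is marked {\em release} there, the holder of the copy opens one slot of size $p_j$. If it is marked {\em move}, the holder opens the slots of that configuration.
\item Assign pool columns to slots as in Lemma~\ref{lem:fill}. They become fillers of the corresponding rows.
\end{enumerate}
The result is an allocation. Step 4 mirrors Step 3, for two reasons. The expected number of spare copies of $j$ equals the probability $e_j$ that $j$ is stranded. And, given that $j$ is stranded, its guardian's marked configuration has exactly the distribution used in Step 4.

Let the {\em ideal value} be the value we would obtain if every slot were filled exactly and every heavy row received exactly $c_i$ and $z_i$.

\begin{lemma}\label{lem:ideal}
The expected ideal value is at least $(1-\eta)L$.
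\end{lemma}

\begin{proof}
By superadditivity, we may evaluate each spare copy and its slots separately from the rest of its row. A spare copy of $j$ yields $p_j/2$ for the mark {\em release}. For the mark {\em move} it yields $h(z,p_j)$, where $z$ belongs to the fresh configuration. Since Step 4 mirrors Step 3, in expectation we may credit these amounts to the stranded columns instead. Moreover, a light row covers $j$ with probability $s_j$ minus the probability that $j$ is stranded and released.

The expected ideal value is therefore at least $L-\sum_i\E\ell_i$, where the loss $\ell_i$ of a light row is defined as follows. Let $Q$ be the set of stranded columns that it guards. If some $j\in Q$ is marked {\em move}, then $\ell_i=h(z,y)-h(z,p_j)$. Otherwise,
\[
\ell_i=h(z,y)-h\big(z,y-p(Q_{\rm absorb})\big)+\tfrac12p(Q_{\rm release}).
\]

By concavity, $h(z,y)-h(z,y-t)$ is at most $\beta t$ for $t\leq y$. For $t\leq y/2$ it is at most $\sigma(\beta)t$, with equality at $t=y/2$. Hence $\ell_i\leq\beta p(Q)$ under M1, and $\ell_i=p(Q)/2$ under M2. Under M3 we have $\ell_i\leq\sigma(\beta)p(Q)$. Indeed, either $p(Q)\leq y/2$, or $Q$ contains the column of weight greater than $y/2$ and $\ell_i\leq\sigma(\beta)y/2$. Under M4 the random marks are independent of $Q$, so the expected loss per unit of $p(Q)$ is at most $\frac13\sigma(\beta)+\frac23\cdot\frac12$. This also bounds the rate under M3, because $\sigma(\beta)\leq1/2$ there. Thus
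\[
\sum_i\E\ell_i\leq\sum_{j:\,e_j>0}p_je_j\,\E[\chi(\beta)\mid j\notin C],\qquad
\chi(\beta)=\begin{cases}\beta,&\beta\leq3/7,\\ (1+\sigma(\beta))/3,&3/7<\beta<\beta^*,\\ 1/2,&\beta\geq\beta^*,\end{cases}
\]
where each expectation is over the configuration of the guardian of $j$.

We claim that $\chi(\beta)\leq4\eta(1+\beta)$ and $\chi(\beta)\leq\frac52\eta(1+3\beta)$. The two lines are positive at $0$ and meet at $\beta=3/7$, at height $40\eta/7>3/7$. This settles $\beta\leq3/7$. Beyond that point the first line is the lower one. It dominates the convex function $(1+\sigma)/3$ on $[3/7,\beta^*]$, because this function equals $44/105<3/7$ at the left end and $1/2$ at the right end. From $\beta^*$ on, the line is at least $1/2$. The claim follows.

Fix $j$ with $e_j>0$, and let $d\geq2$ be the number of light rows with $j\in A_i^+$. The AM--GM inequality and convexity in $s_j\in[0,1]$ give
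\[
e_j\leq s_j-1+(1-s_j/d)^d\leq s_j(1-1/d)^d .
\]
For $d=2$ we use the first line. For $d=3$ we use the second, together with $\frac8{27}\cdot\frac52(1+3\beta)\leq1+2\beta$ on $[0,1]$. For $d\geq4$ we use the second, together with $\frac52(1-1/d)^d<1$. In all cases,
\[
e_j\,\E[\chi(\beta)\mid j\notin C]\leq\eta s_j\big(1+(d-1)\bar\beta_j\big)\leq\eta\big(s_j+(d-s_j)\bar\beta_j\big).
\]
Finally, a configuration is worth $1$ per unit of covered weight and $\beta$ per unit of kept weight. By the choice of the guardian, column $j$ thus accounts for at least $p_j(s_j+(d-s_j)\bar\beta_j)$ of $L$. Summing over $j$ completes the proof.
\end{proof}

Next we show that the pool nearly matches the slots. For a function $\phi$ with $0\leq\phi(t)\leq t$, let $X_\phi$ be the sum of $\phi$ over the sizes of the open slots. Let $P_\phi$ be the same sum over the sizes in the pool.

\begin{lemma}\label{lem:variance}
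For every such $\phi$, we have $\E X_\phi=\E P_\phi\leq2L/\epsilon$, and both variables have variance at most $\nu=O(\tau L/\epsilon^2)$. The variances of the covered weights and filler loads of the heavy rows also sum to at most $\nu$.
\end{lemma}

\begin{proof}
For each size, the slots of Step 1 and the pool columns of Step 2 are equal in expected number. In expectation, Step 4 reopens the slots closed in Step 3 and adds one slot per released column. So the means agree. As $e_j\leq s_j$, they are at most the expected total load.

For the variances we use the Efron--Stein inequality~\cite{ES81,S86}. It bounds the variance of a function of independent seeds by half the sum, over the seeds, of the expected squared change when that seed is redrawn. The seed of a light row is its marked configuration, together with one fresh draw for Step 4 for each column it requests. The seed of a column determines its fate if it is unrequested. Define the distance between two outcomes as the total size or load of the slots, pool entries, and heavy uses that occur in only one of them. It bounds the change of $X_\phi$, the change of $P_\phi$, and the sum of the absolute changes of the heavy totals. So it suffices to bound the sum of the expected squared distances.

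If $j$ is marked {\em move}, the slots of that configuration have total size $z<2y<4p_j$. Now let a row change its configuration from $K$ to $K'$. There are three effects.
\begin{itemize}
\item Its slots from Step 1 change. Their total size is at most $2(\val(K)+\val(K'))/\epsilon$.
\item Each $j\in C\cup C'$ adds $O(p_j)$ to the distance, through its fate, at most two spare copies, and a possible closing of its guardian's slots.
\item The marks of the other columns of $A_i^+$ may change. A mark other than {\em absorb} requires $\beta>3/7$, and then the kept weight is less than $\frac73$ times the value of the configuration.
\end{itemize}
The distance is thus $O((\val(K)+\val(K'))/\epsilon)$. All these values are at most $\tau$, so the rows contribute $O(\tau L/\epsilon^2)$.

For a column $j$, let $\omega_j$ be the load or size drawn in Step 2. Set $\omega_j=p_j$ if $j$ is stranded, and $\omega_j=0$ if it is requested or unused. Redrawing its seed gives distance $O(\omega_j+\omega_j')$. A column with a guessed use has a deterministic fate. Any other column has $\omega_j\leq2\tau/\epsilon$; note that $e_j>0$ implies $p_j\leq\tau$. Since $\sum_j\E\omega_j\leq2L/\epsilon$, the columns also contribute $O(\tau L/\epsilon^2)$.
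\end{proof}

The {\em shortfall} of a slot is the amount, if positive, by which its size exceeds the total size assigned to it. To control it, we reduce to sizes that divide one another, for which greedy packing is exact (cf.~\cite{CGJ87}).

\begin{lemma}\label{lem:fill}
For any fixed integer $q\geq2$, the pool can be assigned to the slots in polynomial time with expected total shortfall $O(L/(\epsilon q)+q^2\sqrt\nu)$.
\end{lemma}

\begin{proof}
Round every size down to a number of the form $b2^a$, with $a\geq0$ and $b\leq2q$ odd. This removes at most a $1/q$ fraction of it, at an expected cost of $O(L/(\epsilon q))$. We treat each of the $q$ values of $b$ separately.

Process the slots in increasing order of size. Fill each one with unused pool columns of at most its size, largest first. By divisibility, either the slot is filled exactly or these columns run out. Let $X(t)$ and $P(t)$ be the total sizes of the slots and of the pool columns that have size at most $t$. Suppose that the last slot left incomplete has size $t$. At that moment all columns of size at most $t$ have been used, so the total shortfall is at most $X(t)-P(t)$.

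Let $\mu(t)=\E X(t)=\E P(t)$ and $\mu_b=\mu(\infty)$; we may assume $\mu_b>0$. For $1\leq l\leq q$, let $t_l$ be the least integer with $\mu(t_l)\geq l\mu_b/q$. Set $t_0=0$ and $t_{q+1}=\infty$. If $t_l\leq t<t_{l+1}$, then
\[
X(t)-P(t)\leq X(t_{l+1}-1)-P(t_l).
\]
The right-hand side has mean at most $\mu_b/q$. By Lemma~\ref{lem:variance}, its expected absolute deviation is at most $2\sqrt\nu$. Hence the expected shortfall is at most $\mu_b/q+2(q+1)\sqrt\nu$. Now sum over $b$, using $\sum_b\mu_b\leq2L/\epsilon$.
\end{proof}

\begin{theorem}\label{thm:non-uniform}
For every $\epsilon>0$, binary instances with arbitrary distributions admit a randomized polynomial-time algorithm with approximation ratio $(55+\sqrt{17})/64-\epsilon$. In particular, the ratio $12/13$ is achievable.
\end{theorem}

\begin{proof}
The value of a row is $1$-Lipschitz in its covered weight and in its filler weight. A column weighs at least its size or load. So the allocation falls below the ideal value by at most the total shortfall plus the absolute deviations of the heavy totals. By Lemma~\ref{lem:variance} and the Cauchy--Schwarz inequality, these deviations sum to at most $\sqrt{2k\nu}$ in expectation. The choice of $\tau$ gives $k\nu=O(\epsilon^{10}L^2)$. With $q=\epsilon^{-2}$, Lemmas~\ref{lem:ideal} and~\ref{lem:fill} yield an expected value of at least $(1-\eta-O(\epsilon))L$. Finally, $1-\eta=(55+\sqrt{17})/64>12/13$, and Lemma~\ref{lem:allocation} provides the partition scheme.
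\end{proof}

There is little room for a better rounding. The {\em configuration LP} gives each row a distribution over pairs $(C_i,D_i)$, uses each column at most once in expectation, and maximizes the expected value. In the instances below, each row is worth a vanishing share of the optimum, so guessing heavy rows does not help either.

\begin{theorem}\label{thm:gap}
There are binary instances on which $\OPT$ is at most $14/15+o(1)$ times the value of the configuration LP.
\end{theorem}

\begin{proof}
Let $n$ be even. For each pair of rows, take a column of weight $1/(n-1)$ with ones in exactly these rows. Add $n/2$ zero-columns of weight $4$. Let each row either cover all its one-columns or take a uniformly random zero-column as its only filler, each with probability $1/2$. This is feasible and has value $n(1+\frac45)/2=9n/10$.

Now fix an allocation, and let $I$ be the set of rows that receive a zero-column. By (\ref{eq:tangent}), we have $h(z,y)\leq(z+16y)/25$ and $h(z,y)\leq(9z+4y)/25$. Apply the first bound to the rows of $I$ and the second to the others. The zero-columns then contribute at most $2n/25$. Whether it is covered or a filler, a one-column contributes at most $41/25$ per unit of weight, and at most $29/25$ if both its rows lie outside $I$. Since $|I|\leq n/2$, the latter holds for at least a $1/4-o(1)$ fraction of the one-columns. Their total weight is $n/2$, so the value is at most $(21/25+o(1))n$.
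\end{proof}

\section{Non-binary matrices}\label{sec:general}

Now let $A$ be any non-negative matrix. A {\em plan} for row $i$ is a partition $B_i$ together with a set $S$ of columns. Its value is
\[
\sum_{j\in S}p_jA^B_{ij}=\sum_{b\in B_i}\theta_bM_b,\qquad\text{where }\ \theta_b=\frac{p(b\cap S)}{p(b)},\quad M_b=\sum_{j\in b}p_jA_{ij}.
\]
Then $\OPT$ is the largest total value of plans, one per row, whose sets $S$ are disjoint.

\begin{lemma}\label{lem:few}
Any plan can be replaced by one with the same set $S$, at most $3/\epsilon$ bundles, and at least $1-3\epsilon$ times the value.
\end{lemma}

\begin{proof}
Take the best partition for $S$. Let its value be $R$, which we may assume positive, and let $z=p(S)$. Call a bundle {\em rich} if its smooth value exceeds $2R/z$. Let $y$ be the total weight of the rich bundles and $M$ the sum of their $M_b$, so that $Ry\leq zM/2$. A single bundle formed by $S$ and all rich bundles shows that $R\geq zM/(y+z)$. Hence $zM\leq zM/2+Rz$, that is, $M\leq2R$.

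Divide $[0,1]$ into $1/\epsilon$ equal intervals, and merge the rich bundles whose $\theta_b$ lie in the same interval. Each $\theta_b$ changes by at most $\epsilon$, so the loss is at most $\epsilon M\leq2\epsilon R$. Divide $[0,2R/z]$ into $2/\epsilon$ equal intervals, and merge the other bundles whose smooth values lie in the same interval. Each smooth value changes by at most $\epsilon R/z$, so the loss is at most $\epsilon R$.
\end{proof}

This lemma lets us solve a configuration LP. The rounding that follows is the standard one of \cite{DS06,F09}.

\begin{theorem}\label{thm:general}
For every $\epsilon>0$, instances with arbitrary non-negative matrices and arbitrary distributions admit a randomized polynomial-time $(1-1/e-\epsilon)$-approximation algorithm.
\end{theorem}

\begin{proof}
A {\em labeled plan} has $3/\epsilon$ possibly empty bundles, each with two labels $z_b$ and $w_b$. The labels are powers of $1+\epsilon$ between $\min_jp_j/(1+\epsilon)$ and $1$, except that $z_b$ may also be $0$. We require
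\[
\sum_{j\in b}\Big\lfloor\frac{mp_j}{\epsilon w_b}\Big\rfloor\leq\frac m\epsilon\qquad\text{and, if $z_b>0$,}\qquad\sum_{j\in b\cap S}\Big\lceil\frac{mp_j}{\epsilon z_b}\Big\rceil\geq\frac m\epsilon .
\]
Its {\em score} is $\sum_b(z_b/w_b)M_b$. The requirements imply $p(b)\leq(1+\epsilon)w_b$ and $p(b\cap S)\geq(1-\epsilon)z_b$, so the value is at least $1-2\epsilon$ times the score. Conversely, any plan with at most $3/\epsilon$ bundles can be labeled by rounding $p(b)$ up and $p(b\cap S)$ down. Its score is then at least $(1+\epsilon)^{-2}$ times its value.

Consider the linear program that gives each row a distribution over labeled plans, subject to $\sum_i\Pr[j\in S_i]\leq1$ for each $j$, and maximizes the expected total score. By Lemma~\ref{lem:few}, its optimum is at least $(1-O(\epsilon))\OPT$. For dual separation, we enumerate the polynomially many choices of labels. With the labels fixed, the score minus the price of $S$ is additive over the columns. The requirements involve at most $6/\epsilon$ integer counters, which need only be tracked up to $m/\epsilon$. So dynamic programming solves the separation problem, and the linear program can be solved in polynomial time.

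Let each row draw a plan independently, and output the partitions drawn. Put $X_{ij}=A^B_{ij}$ if $j\in S_i$, and $X_{ij}=0$ otherwise. For fixed $j$, these variables are independent and satisfy $\sum_i\Pr[X_{ij}>t]\leq1$ for all $t\geq0$. Therefore
\[
\E\max_iA^B_{ij}\geq\int_0^\infty\Big(1-\prod_i\big(1-\Pr[X_{ij}>t]\big)\Big)dt\geq\Big(1-\frac1e\Big)\sum_i\E X_{ij}.
\]
Multiplying by $p_j$ and summing over the columns proves the theorem.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACV18}
F. Abed, I. Caragiannis, and A. A. Voudouris. Near-optimal asymmetric binary matrix partitions. {\em Algorithmica}, 80(1), pages 48--72, 2018. Also arXiv:1407.8170.

\bibitem{AFGT13}
N. Alon, M. Feldman, I. Gamzu, and M. Tennenholtz. The asymmetric matrix partition problem. In {\em Proceedings of WINE}, pages 1--14, 2013.

\bibitem{CGJ87}
E. G. Coffman, M. R. Garey, and D. S. Johnson. Bin packing with divisible item sizes. {\em Journal of Complexity}, 3(4), pages 406--428, 1987.

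\bibitem{DS06}
S. Dobzinski and M. Schapira. An improved approximation algorithm for combinatorial auctions with submodular bidders. In {\em Proceedings of SODA}, pages 1064--1073, 2006.

\bibitem{ES81}
B. Efron and C. Stein. The jackknife estimate of variance. {\em Annals of Statistics}, 9(3), pages 586--596, 1981.

\bibitem{EFGPT12}
Y. Emek, M. Feldman, I. Gamzu, R. Paes Leme, and M. Tennenholtz. Signaling schemes for revenue maximization. In {\em Proceedings of EC}, pages 514--531, 2012.

\bibitem{F09}
U. Feige. On maximizing welfare when utility functions are subadditive. {\em SIAM Journal on Computing}, 39(1), pages 122--142, 2009.

\bibitem{FV10}
U. Feige and J. Vondr\'ak. The submodular welfare problem with demand queries. {\em Theory of Computing}, 6, pages 247--290, 2010.

\bibitem{GNS07}
A. Ghosh, H. Nazerzadeh, and M. Sundararajan. Computing optimal bundles for sponsored search. In {\em Proceedings of WINE}, pages 576--583, 2007.

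\bibitem{GLS88}
M. Gr\"otschel, L. Lov\'asz, and A. Schrijver. {\em Geometric Algorithms and Combinatorial Optimization}. Springer, 1988.

\bibitem{HS89}
C. A. J. Hurkens and A. Schrijver. On the size of systems of sets every $t$ of which have an SDR, with an application to the worst-case ratio of heuristics for packing problems. {\em SIAM Journal on Discrete Mathematics}, 2(1), pages 68--72, 1989.

\bibitem{KMSV98}
S. Khanna, R. Motwani, M. Sudan, and U. Vazirani. On syntactic versus computational views of approximability. {\em SIAM Journal on Computing}, 28(1), pages 164--191, 1998.

\bibitem{MS12}
P. B. Miltersen and O. Sheffet. Send mixed signals: Earn more, work less. In {\em Proceedings of EC}, pages 234--247, 2012.

\bibitem{S86}
J. M. Steele. An Efron--Stein inequality for nonsymmetric statistics. {\em Annals of Statistics}, 14(2), pages 753--758, 1986.

\bibitem{V08}
J. Vondr\'ak. Optimal approximation for the submodular welfare problem in the value oracle model. In {\em Proceedings of STOC}, pages 67--74, 2008.

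\bibitem{WL26}
F. Wu and Z. Liu. An improved algorithm for the submodular welfare problem with demand queries. arXiv:2612.30915, 2026.

\end{thebibliography}
\end{document}
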